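\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\pg}{\mathfrak p}
\newcommand{\sg}{\mathfrak s}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\zg}{\mathfrak z}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\lca}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diag}{Dg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spann}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
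\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Sharp Ricci pinching of closed $G_2$-structures]{Homogeneous closed $G_2$-structures:\\ sharp Ricci pinching and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every homogeneous closed $G_2$-structure satisfies $R^2\leq\frac{81}{17}|\Ric|^2$. Up to equivalence and scaling, equality holds for exactly one non-flat structure, a shrinking Laplacian soliton found by Lauret. This answers his question on the homogeneous counterpart of Bryant's extremally Ricci pinched $G_2$-structures.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\vp$ be a closed $G_2$-structure on a connected $7$-manifold $M$, and let $R$ and $\Ric$ be the scalar and Ricci curvature of its metric. The failure of $\vp$ to be parallel is measured by the $2$-form $\tau=-\ast d\ast\vp$, and $R=-\frac12|\tau|^2$. On a compact manifold, such a metric stays a definite distance away from being Einstein.

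\begin{theorem}\cite[Corollary 3]{Bry}\label{bryant}
For $M$ compact, $\int_M R^2\ast1\leq3\int_M|\Ric|^2\ast1$. The two sides agree exactly when $d\tau=\frac16|\tau|^2\vp+\frac16\ast(\tau\wedge\tau)$.
\end{theorem}

If $(M,\vp)$ is homogeneous and non-flat, the quantity to look at is the number
$$
F:=\frac{R^2}{|\Ric|^2}\in(0,7].
$$
Lauret showed in \cite{L1} that it can exceed $3$. His examples are built on the complex Heisenberg Lie algebra $\hg=\spann\{e_1,\dots,e_6\}$,
\begin{equation}\label{heis}
[e_1,e_4]=[e_2,e_3]=-e_5,\qquad [e_1,e_3]=-e_6,\qquad [e_2,e_4]=e_6.
\end{equation}
For $A\in\Der(\hg)$, let $G_A$ be the simply connected group with Lie algebra $\RR e_7\ltimes\hg$, where $\ad e_7|_\hg=A$. We endow it with the left-invariant $3$-form
\begin{equation}\label{phi}
\vp_0=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Write $G_a$ for the group given by $A=\Diag(a,a,\frac12-a,\frac12-a,\frac12,\frac12)$. According to the main theorem of \cite{L1}, each $(G_a,\vp_0)$, $a\geq\frac14$, is a closed Laplacian soliton, which is shrinking for $a<1$. Along this family $F$ decreases from $\frac{81}{17}$, at $a=\frac14$, towards $1$. The following problems were posed in \cite[Section 3]{L1} and again in \cite[Sections 1.2 and 4]{L2}.

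\begin{quote}
(Q1) What is the supremum of $F$ over all homogeneous closed $G_2$-structures?

(Q2) Is it attained, and if so, by which structures?
\end{quote}

It was known that $F\neq7$, by \cite{FFM} and \cite{AL}. Payne \cite{P} later proved that the Ricci curvature of a complete closed $G_2$-structure cannot be pinched too closely to a negative constant, which implies that $\sup F<7$. In the other direction, more shrinking solitons were found by Nicolini \cite{N}, but to our knowledge $\frac{81}{17}$ has remained the largest value known. Our main result answers both questions. It assumes neither a soliton equation nor anything about the transitive group.

\begin{theorem}\label{main}
Let $(M,\vp)$ be a non-flat homogeneous closed $G_2$-structure.
\begin{itemize}
\item[(i)] $F\leq\frac{81}{17}$.
\item[(ii)] $F=\frac{81}{17}$ if and only if $(M,\vp)$ is equivalent, up to scaling, to the shrinking Laplacian soliton $(G_{1/4},\vp_0)$.
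\item[(iii)] If $F\geq\frac{19}{4}$, then $(M,\vp)$ is equivalent, up to scaling, to $(G_A,\vp_0)$ for some $A\in\Der(\hg)$ with $A-\frac13I\in\slg_3(\CC)$.
\end{itemize}
\end{theorem}

Here $\slg_3(\CC)$ refers to the complex structure $e_{2i-1}\mapsto e_{2i}$. The examples in \cite[Section 4]{L1} realize every number in $(0,\frac{81}{17}]$, so this interval is precisely the range of $F$.

The proof has two parts. A non-unimodular transitive group determines a foliation of $M$ by parallel homogeneous hypersurfaces, with shape operator $S$. In Section \ref{sec-div} we compute the divergence of a few invariant vector fields and combine the results into a single square. This shows that $F\geq\frac{19}{4}$ forces $(\tr S)^2>5|S|^2$. In Section \ref{sec-nil} we prove that this last inequality turns $M$ into a solvable Lie group whose nilradical has a very restricted form. The sharp estimate is then obtained in Section \ref{sec-sharp}.

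Several ingredients come from earlier work. Differentiating $\tau\wedge\tau\wedge\tau$ is Bryant's idea, and it was used on noncompact manifolds in \cite{P}. The first step in the proof of Lemma \ref{center} follows Freibert and Salamon \cite{FS}, who determined the nilpotent Lie algebras with an exact $\mathrm{SL}_3(\CC)$-structure and studied the exact $G_2$-structures on extensions of $\hg$. Estimates like \eqref{ricest} are familiar in the theory of solvmanifolds (see \cite{H,L4,LW}).

\section{Preliminaries}\label{prelim}

\subsection{Closed $G_2$-structures}
At each point, $\vp$ has the form \eqref{phi} in some oriented orthonormal basis. We set $\psi=\ast\vp$. Forms carry the inner product for which the $e^{i_1\cdots i_k}$ are orthonormal, and operators carry $\la A,B\ra=\tr AB^t$. A $2$-form $\alpha$ is identified with the skew-symmetric operator given by $\alpha=\la\alpha\cdot,\cdot\ra$, so the inner product of two $2$-forms is $-\frac12\tr\alpha\alpha'$. Operators act on forms by
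$$
\theta(B)\alpha=-\alpha(B\cdot,\dots,\cdot)-\dots-\alpha(\cdot,\dots,B\cdot).
$$

For closed $\vp$ we use the following standard facts (see \cite{Bry,LoW}). The torsion $\tau$ is coclosed, it lies in $\ggo_2$, and
\begin{equation}\label{basic}
d\psi=\tau\wedge\vp=-\ast\tau,\qquad \tau\wedge\psi=0,\qquad \nabla_X\psi=\tfrac12\,i_X\tau\wedge\vp.
\end{equation}
In particular, $\la\tau,i_X\vp\ra=0$ for all $X$. Set
$$
T:=|\tau|^2,\qquad P:=-\tau^2\quad\text{(the square of the operator)}.
$$
By \cite[Proposition 2.2]{L3} (see also \cite[Section 3]{L1}), $d\tau=\theta(Q)\vp$ for the symmetric operator
\begin{equation}\label{Q}
Q=\Ric+\tfrac16TI-\tfrac12P,\qquad\text{and}\qquad R=-\tfrac12T,\quad \tr Q=-\tfrac13T.
\end{equation}
Since $\tau$ can be conjugated into a maximal torus of $\ggo_2$, the basis in \eqref{phi} can be chosen so that
\begin{equation}\label{torus}
\tau=t_1e^{12}+t_2e^{34}+t_3e^{56},\qquad t_1+t_2+t_3=0.
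\end{equation}
It follows that $\tr P=2T$ and $|P|^2=T^2$.

\subsection{Some linear algebra}
Fix a unit vector $n$, with dual $1$-form $\nu$. Let $J$ be the operator of the $2$-form $\omega:=i_n\vp$. Then $Jn=0$, $J^2=-I$ on $n^\perp$ and $\ast\omega=\nu\wedge\psi$. We define
$$
\Sigma:=-\tfrac12(J\tau+\tau J),\qquad b:=|\tau n|^2=\la Pn,n\ra,\qquad \epsilon:=\la P,\Sigma\ra.
$$
The operator $\Sigma$ is symmetric, $\la\Sigma n,n\ra=0$ and $\tr\Sigma=2\la\omega,\tau\ra=0$. For $B$ symmetric, the operator of $\theta(B)\omega$ is $-(JB+BJ)$, and so
\begin{equation}\label{pair}
\begin{gathered}
\la\theta(B)\omega,\tau\ra=\la\omega,\theta(B)\tau\ra=-\la B,\Sigma\ra,\\
\la\theta(B)\omega,\omega\ra=\la Bn,n\ra-\tr B.
\end{gathered}
\end{equation}

\begin{lemma}\label{alg}
The following formulas hold:
$$
|\Sigma|^2=2T-\tfrac52b,\qquad \nu\wedge\tau\wedge\tau\wedge\tau=\epsilon\vol,\qquad d\tau\wedge\tau\wedge\tau=-2\la\Ric,P\ra\vol.
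$$
\end{lemma}

\begin{proof}
As $\tau\in\ggo_2$, the commutator $[\tau,J]$ is the operator of $i_{\tau n}\vp$. Hence
$$
-6b=\tr[\tau,J]^2=2\tr(\tau J\tau J)-2\tr(\tau^2J^2).
$$
Since $\tr(\tau^2J^2)=2T-b$, we get $\tr(\tau J\tau J)=2T-4b$. The average of these two traces is $|\Sigma|^2$.

Now use the basis in \eqref{torus}. We have
$$
\epsilon=\tr(\tau^3J)=2(t_1^3+t_2^3+t_3^3)\la n,e_7\ra=6t_1t_2t_3\la n,e_7\ra,
$$
while $\tau\wedge\tau\wedge\tau=6t_1t_2t_3e^{123456}$. This is the second formula.

Finally, $\ast(\tau\wedge\tau)=2(t_2t_3e^{127}+t_1t_3e^{347}+t_1t_2e^{567})$, and $t_jt_k=t_i^2-\frac12T$ for $i,j,k$ distinct. The coefficient of $e^{127}$ in $\theta(Q)\vp$ is $-(Q_{11}+Q_{22}+Q_{77})$, and similarly for $e^{347}$ and $e^{567}$. Therefore
$$
\la d\tau,\ast(\tau\wedge\tau)\ra=-2\left(\la Q,P\ra-\tfrac12T\tr Q\right)=-2\la\Ric,P\ra
$$
by \eqref{Q}.
\end{proof}

\subsection{Homogeneous $G_2$-structures}\label{homog}
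From now on $(M,\vp)$ is homogeneous, closed and non-flat. Then $T$ is a positive constant, because $\tau=0$ implies $\Ric=0$ and Ricci flat homogeneous spaces are flat \cite{AK}. Write $M=G/K$, where $G$ is the identity component of $\Aut(M,\vp)$ and $K$ is compact, and fix a reductive decomposition $\ggo=\kg\oplus\pg$.

Invariant vector fields correspond to $\Ad(K)$-fixed vectors $X\in\pg$. Such a vector commutes with $\kg$, and its flow is $gK\mapsto g\exp(tX)K$. So $\lca_X$ acts on invariant tensors through the operator induced by $\ad X$ on $\ggo/\kg$. In particular,
\begin{equation}\label{div0}
\dv X=-\chi(X),\qquad\text{where }\chi:=\tr\ad\in\ggo^*.
\end{equation}
The functional $\chi$ vanishes on $\kg$ and on $[\ggo,\ggo]$, so it defines a closed invariant $1$-form on $M$.

If $\chi\neq0$, we write $\chi=h\nu$ with $h>0$ and $|\nu|=1$, and we let $n$ be the invariant unit field dual to $\nu$. Since $d\nu=0$, the operator
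$$
S:=-\nabla n
$$
is symmetric and $Sn=0$. It is the symmetric part of the operator induced by $\ad n$ on $\ggo/\kg$, and $\tr S=h$. We set $m:=|S|^2$. Formula \eqref{div0} now reads
\begin{equation}\label{div}
\dv X=-h\la X,n\ra\qquad\text{for every invariant vector field }X.
\end{equation}

\section{Divergence identities}\label{sec-div}

Let $X_\tau$ be the invariant vector field defined by $i_{X_\tau}\vol=\tau\wedge\tau\wedge\tau$. By Lemma \ref{alg},
\begin{equation}\label{Xtau}
\dv X_\tau=-6\la\Ric,P\ra.
\end{equation}
In the unimodular case, Bryant's argument applies directly.

\begin{lemma}\label{unim}
If $\chi=0$, then $F\leq3$.
\end{lemma}

\begin{proof}
By \eqref{div0} and \eqref{Xtau}, $\la\Ric,P\ra=0$. Hence $R=\la\Ric,I-\frac2TP\ra$, and $|I-\frac2TP|^2=7-8+4=3$.
\end{proof}

In the rest of the paper we assume $\chi\ne0$, and $\omega,J,\Sigma,b,\epsilon$ refer to the field $n$ of Section \ref{homog}. All of them are invariant, so $b$ and $\epsilon$ are constants.

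\begin{proposition}\label{ident}
The following identities hold:
\begin{itemize}
\item[(a)] $\la\Ric n,n\ra=-m$;
\item[(b)] $\la\Ric,S\ra=-hm$;
\item[(c)] $\la\Ric,P\ra=\frac16h\epsilon$;
\item[(d)] $\la\Ric,\Sigma\ra-\la S,P\ra=\frac12\epsilon-hb$;
\item[(e)] $\la S,\Sigma\ra=\frac12b-2m$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is the formula $\la\Ric n,n\ra=\dv(\nabla_nn)-n(\dv n)-\tr(\nabla n)^2$, whose first two terms vanish here.

For any invariant symmetric operator $B$, applying \eqref{div} to $Bn$ gives
\begin{equation}\label{divB}
(\dv B)(n)-\la B,S\ra=-h\la Bn,n\ra.
\end{equation}
Since $\dv\Ric=\frac12dR=0$, part (b) follows from (a). Part (c) follows from \eqref{div} and \eqref{Xtau}, because $\la X_\tau,n\ra=\epsilon$ by Lemma \ref{alg}.

For (d), write $P_{ik}=-\tau_{ij}\tau_{jk}$ in an orthonormal frame. As $\tau$ is coclosed and has constant norm,
$$
(\dv P)_k=-\tau_{ij}\nabla_i\tau_{jk}=-\tfrac12\tau_{ij}(d\tau)_{ijk}.
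$$
Thus $(\dv P)(n)=-\la\tau,i_nd\tau\ra$. From $d\tau=\theta(Q)\vp$ we get
\begin{equation}\label{indtau}
i_nd\tau=\theta(Q)\omega-i_{Qn}\vp.
\end{equation}
So \eqref{pair} and \eqref{Q} yield $(\dv P)(n)=\la Q,\Sigma\ra=\la\Ric,\Sigma\ra-\frac12\epsilon$. Now use \eqref{divB} with $B=P$.

For (e), let $\beta=i_n\tau$, so that $\nu\wedge\beta\wedge\ast\tau=b\vol$. The invariant $6$-form $\nu\wedge\beta\wedge\psi$ equals $i_X\vol$ for some $X\perp n$, so it is closed by \eqref{div}. Using \eqref{basic},
$$
0=\nu\wedge d(\beta\wedge\psi)=\nu\wedge d\beta\wedge\psi+\nu\wedge\beta\wedge\ast\tau,
$$
that is, $\la\omega,d\beta\ra=-b$. Differentiating $\tau\wedge\psi=0$ along $n$ gives $\nabla_n\tau\wedge\psi=\frac12\beta\wedge\ast\tau$, that is, $\la\omega,\nabla_n\tau\ra=\frac12b$. By Cartan's formula and \eqref{indtau},
$$
d\beta=\lca_n\tau-i_nd\tau=\nabla_n\tau+\theta(S)\tau-\theta(Q)\omega+i_{Qn}\vp.
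$$
We pair this with $\omega$, and use \eqref{pair} together with $\la\omega,i_{Qn}\vp\ra=3\la Qn,n\ra$. The result is
$$
-b=\tfrac12b-\la S,\Sigma\ra+\tr Q+2\la Qn,n\ra.
$$
By \eqref{Q} and (a), $\tr Q+2\la Qn,n\ra=-2m-b$, which proves (e).
\end{proof}

Taken together, these identities show that $F$ can only be large when the leaves of $\ker\nu$ are close to being umbilic. Note that $h^2\leq6m$ always holds.

\begin{proposition}\label{umb}
If $h^2\leq5m$, then $F<\frac{19}{4}$.
\end{proposition}

\begin{proof}
Set $H=h^2$ and consider the symmetric operator
$$
Y:=\Ric+\tfrac7{15}hS+\tfrac1{15}h\Sigma-\tfrac17P.
$$
Its coefficients are chosen so that $\la\Ric,\Sigma\ra$ and $\la S,P\ra$ enter $|Y|^2$ only through their difference, and so that $\epsilon$ cancels. Indeed,
\begin{align*}
|Y|^2={}&|\Ric|^2+\tfrac{49}{225}Hm+\tfrac1{225}H|\Sigma|^2+\tfrac1{49}T^2+\tfrac{14}{15}h\la\Ric,S\ra-\tfrac27\la\Ric,P\ra\\
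&+\tfrac2{15}h\big(\la\Ric,\Sigma\ra-\la S,P\ra\big)+\tfrac{14}{225}H\la S,\Sigma\ra-\tfrac2{105}h\epsilon.
\end{align*}
After substituting Lemma \ref{alg} and Proposition \ref{ident}, the coefficient of $h\epsilon$ is $-\frac1{21}+\frac1{15}-\frac2{105}=0$, and we are left with
$$
|Y|^2=|\Ric|^2-\tfrac{21}{25}Hm-\tfrac{17}{150}Hb+\tfrac2{225}HT+\tfrac1{49}T^2.
$$
On the other hand, $\la Yn,n\ra=-m-\frac17b$ and $\tr Y=\frac7{15}H-\frac{11}{14}T$. The Cauchy--Schwarz inequality on $n^\perp$ gives
$$
|Y|^2\geq\left(m+\tfrac17b\right)^2+\tfrac16\left(\tfrac{11}{14}T-\tfrac7{15}H-m-\tfrac17b\right)^2.
$$

Let $\delta:=(m-\frac15H)+\frac17b$. Both summands are nonnegative, so
$$
\tfrac{21}{25}Hm+\tfrac{17}{150}Hb\geq\tfrac{21}{125}H^2+\tfrac23H\delta.
$$
Combining the last three displays,
\begin{align*}
|\Ric|^2&\geq\left(\tfrac15H+\delta\right)^2+\tfrac16\left(\tfrac{11}{14}T-\tfrac23H-\delta\right)^2+\tfrac{21}{125}H^2+\tfrac23H\delta-\tfrac2{225}HT-\tfrac1{49}T^2\\
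&=\alpha H^2+\tfrac{58}{45}H\delta+\tfrac76\delta^2-\gamma HT-\tfrac{11}{42}\delta T+\tfrac{97}{1176}T^2,
\end{align*}
where $\alpha=\frac{952}{3375}$ and $\gamma=\frac{289}{1575}$. Since $4\alpha<\frac76<\frac{58}{45}$ and $2\gamma>\frac{11}{42}$, we conclude that
\begin{align*}
|\Ric|^2&\geq\alpha(H+2\delta)^2-\gamma(H+2\delta)T+\tfrac{97}{1176}T^2\\
&\geq\left(\tfrac{97}{1176}-\tfrac{\gamma^2}{4\alpha}\right)T^2=\tfrac{2889}{54880}T^2.
\end{align*}
As $19\cdot2889=54891$, this is greater than $\frac1{19}T^2=\frac4{19}R^2$.
\end{proof}

\section{The almost umbilic case}\label{sec-nil}

Throughout this section we assume that
\begin{equation}\label{hyp}
h^2>5m.
\end{equation}

\subsection{Reduction to a solvable Lie group}

\begin{lemma}\label{solv}
$(M,\vp)$ is equivalent to a left-invariant $G_2$-structure on a simply connected Lie group with Lie algebra $\sg=\RR n\ltimes\ngo$, where $\ngo=n^\perp$ is nilpotent. The derivation $A=\ad n|_\ngo$ has symmetric part $S|_\ngo$, which is positive definite.
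\end{lemma}

\begin{proof}
If $S|_{n^\perp}$ had an eigenvalue $\leq0$, then $h$ would be at most the sum of the other five, so $h^2\leq5m$. Hence $S|_{n^\perp}>0$, and the eigenvalues of $\ad n$ on $\ker\chi/\kg$ have positive real parts. Moreover, $\ad n$ vanishes on $\kg\oplus\RR n$. Thus $\ggo=\kg\oplus\RR n\oplus\ngo$, where $\ngo\subset\ker\chi$ is the real subspace spanned by the generalized eigenspaces of the eigenvalues with positive real part. Eigenvalues add under brackets, so $\ngo$ is a nilpotent subalgebra. Hence $\sg=\RR n\oplus\ngo$ is a subalgebra complementary to $\kg$.

The simply connected group of $\sg$ acts on $M$ by automorphisms of $\vp$, with an open orbit through the base point. Since it acts by isometries and $M$ is connected, the action is transitive. Let $\exp(X)\exp(tn)$, $X\in\ngo$, be in the isotropy group. Its adjoint action on $\sg$ is orthogonal and has determinant $e^{th}$, so $t=0$. It is then also unipotent, hence trivial. This gives $AX=[n,X]=0$, and so $X=0$.
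\end{proof}

Write $\vp=\omega\wedge\nu+\rho$ with $\rho\in\Lambda^3\ngo^*$, so that $(\omega,\rho)$ is an $\mathrm{SU}(3)$-structure on $\ngo$. From now on $d$ denotes the differential of $\ngo$. The differential of $\sg$ on $\Lambda\ngo^*$ is $d+\nu\wedge\theta(A)$, so the closedness of $\vp$ means that
\begin{equation}\label{closed}
d\rho=0,\qquad d\omega=\theta(A)\rho.
\end{equation}
The operator $\theta(A)$ commutes with $d$ and is invertible on forms of positive degree. Therefore
$$
\rho=d\eta,\qquad \eta:=\theta(A)^{-1}\omega.
$$

\subsection{The nilradical}
Recall that for $X\neq0$ the kernel of $i_X\rho$ is $\spann\{X,JX\}$. We will also use that exact $4$-forms vanish on a $4$-dimensional nilpotent Lie algebra, by unimodularity. If $Z$ is central in $\ngo$, then Cartan's formula gives
\begin{equation}\label{iZ}
i_Z\rho=-d(i_Z\eta).
\end{equation}

\begin{lemma}\label{center}
The center $\zg$ of $\ngo$ is $2$-dimensional and $J$-invariant.
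\end{lemma}

\begin{proof}
Fix $0\neq Z\in\zg$. If $[W,\ngo]\subset\RR Z$, then \eqref{iZ} gives $\rho(Z,W,X)=\eta(Z,[W,X])=0$ for all $X$, so $W\in U:=\spann\{Z,JZ\}$. In particular $\zg\subset U$, and it only remains to rule out $\zg=\RR Z$.

Suppose $\zg=\RR Z$. The ideal $\{W:[W,\ngo]\subset\zg\}$ strictly contains $\zg$, so it equals $U$. Hence $U$ is an abelian $A$-invariant ideal. Grade $\ngo$ by the real parts of the eigenvalues of $A$. This induces a grading on the $4$-dimensional nilpotent Lie algebra $V=\ngo/U$. The vector $Z$ is homogeneous, and we choose a homogeneous $W$, of degree $w>0$, with $U=\spann\{Z,W\}$. Since $W$ is not central, $Z$ has degree $w+\lambda$, where $\lambda>0$ is one of the degrees of $V$.

Take $f\in\ngo^*$ with $f(W)=1$ which vanishes in all degrees other than $w$. Then $df$ is a closed $2$-form on $V$, and it only pairs degrees that add up to $w$. We have $i_Z\eta=cf+a$ for some $c\in\RR$ and $a\in V^*$. The form $i_Z\rho$ is nondegenerate on $V$, so by \eqref{iZ},
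$$
0\neq i_Z\rho\wedge i_Z\rho=(c\,df+da)\wedge(c\,df+da)=c^2df\wedge df.
$$
Thus $df$ is nondegenerate on $V$, and the degrees of $V$ are $w(\frac12\pm p)$ and $w(\frac12\pm q)$ for some $p,q\in\RR$. We may assume that $\lambda=w(\frac12+p)$. The six degrees $\lambda_i$ of $\ngo$ are these four together with $w$ and $w(\frac32+p)$. Their sum is $h=w(\frac92+p)$, and
$$
5\textstyle\sum\lambda_i^2-h^2=w^2\left(14p^2+6p+1+10q^2\right)>0.
$$
But $\sum\lambda_i^2\leq|S|^2=m$, as one sees by putting $A$ in triangular form in a unitary basis of $\ngo\otimes\CC$. This contradicts \eqref{hyp}.
\end{proof}

We now rescale $\vp$ so that $h=2$, and we set
$$
\omega_1:=e^{13}-e^{24},\qquad \omega_2:=-e^{14}-e^{23}.
$$

\begin{lemma}\label{normal}
There is an orthonormal basis $e_1,\dots,e_6$ of $\ngo$ in which $\omega=e^{12}+e^{34}+e^{56}$, $\rho=\omega_1\wedge e^5+\omega_2\wedge e^6$ and
\begin{equation}\label{str}
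\begin{gathered}
de^1=de^2=0,\qquad de^3=v_3e^{12},\qquad de^4=v_4e^{12},\\
de^5=-\omega_2+v_5e^{12},\qquad de^6=\omega_1+v_6e^{12},
\end{gathered}
\end{equation}
for some $v=(v_3,v_4,v_5,v_6)$. Moreover, one of the following holds:
\begin{itemize}
\item[(I)] $v=0$, $A-\frac13I\in\slg_3(\CC)$ and $m\geq\frac34$. If $m=\frac34$, then $S|_\ngo=\Diag(\frac14,\frac14,\frac14,\frac14,\frac12,\frac12)$.
\item[(II)] $(v_3,v_4)\neq0$ and $m\geq\frac79+\frac14|v|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{center}, we can choose a basis in which $\omega$ and $\rho$ are as stated and $\zg=\spann\{e_5,e_6\}$. We are still free to rotate $V:=\zg^\perp\simeq\ngo/\zg$ by $\mathrm{SU}(2)$. All the $de^j$ lie in $\Lambda^2V^*$. With $c=\eta(e_5,e_6)$, formula \eqref{iZ} gives
$$
\omega_1\equiv-c\,de^6,\qquad \omega_2\equiv c\,de^5\qquad\text{modulo }dV^*.
$$
So $\omega_1$ and $\omega_2$ are closed, and $c\ne0$ because $\omega_1\wedge\omega_1\neq0$ is not exact on $V$.

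Each $\sigma\in dV^*$ satisfies $\sigma\wedge\omega_1=\sigma\wedge\omega_2=\sigma\wedge\sigma=0$. Hence $dV^*$ is a null subspace of the space of real $(1,1)$-forms on $V$, where the wedge product has signature $(1,3)$. It therefore has dimension at most one, and after a rotation $dV^*\subset\RR e^{12}$. The unimodularity of $V$ then forces $de^1=de^2=0$. This proves \eqref{str}, except that $\omega_1$ and $\omega_2$ appear multiplied by $k=-1/c$. It also shows that $v=0$ whenever $v_3=v_4=0$, since then $dV^*=0$. By \eqref{closed},
\begin{equation}\label{Arho}
\theta(A)\rho=d\omega=-k\rho+e^{12}\wedge\left(v_3e^4-v_4e^3+v_5e^6-v_6e^5\right).
\end{equation}
Pairing with $\rho$ gives $-2\tr A=-4k$, so $k=1$.

Write $Ae_j=\sum_iA_{ij}e_i$. The derivation $A$ preserves $\zg$, and we denote by $A_V$ the operator it induces on $V$. We have
$$
\theta(A)de^5=d\,\theta(A)e^5\equiv-A_{55}\,de^5-A_{56}\,de^6\qquad\text{modulo }dV^*.
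$$
Applying $\theta(A)$ to $de^5\wedge de^5=2e^{1234}$, and using $de^5\wedge de^6=0$, we get $\tr A_V=2A_{55}$. In the same way $\tr A_V=2A_{66}$. Since $\tr A=2$,
\begin{equation}\label{traces}
\tr A_V=\tr A|_\zg=1.
\end{equation}

Assume that $v=0$. Then \eqref{Arho} says that $A-\frac13I$ annihilates $\rho$, that is, it belongs to $\slg_3(\CC)$. The remaining claims in (I) follow from \eqref{traces} and the Cauchy--Schwarz inequality.

Assume now that $(v_3,v_4)\neq0$, and let $\Pi_i=\spann\{e_{2i-1},e_{2i}\}$. The center of $V$ is $\Pi_2$, so $A$ is block lower triangular with respect to $\Pi_1\oplus\Pi_2\oplus\Pi_3$. Write $A=A'+A''$, where $A'$ is block diagonal, with blocks $A_1,A_2,A_3$, and $A''$ is strictly block lower triangular. The component of \eqref{Arho} in $\Pi_1^*\wedge\Pi_2^*\wedge\Pi_3^*$ is $\theta(A')\rho=-\rho$. Thus $A'$ is complex linear, and $A_2$ is multiplication by a complex number. Since $A_V$ is a derivation, $v_3e_3+v_4e_4$ is an eigenvector of $A_2$ with the real eigenvalue $\tr A_1$. Hence $\tr A_2=2\tr A_1$, and by \eqref{traces} the three blocks have traces $\frac13,\frac23,1$.

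Evaluating \eqref{Arho} on $(e_1,e_2,e_j)$ for $j=3,\dots,6$ gives
$$
v_3=A_{51}-A_{62},\quad v_4=-A_{61}-A_{52},\quad v_5=A_{42}-A_{31},\quad v_6=A_{41}+A_{32}.
$$
So $|v|^2\leq2|A''|^2$, and
$$
m\geq\tfrac12\left(\tfrac19+\tfrac49+1\right)+\tfrac12|A''|^2\geq\tfrac79+\tfrac14|v|^2.\qedhere
$$
\end{proof}

In case (I), the bracket \eqref{str} is exactly \eqref{heis}. So, with $e_7=n$, the structure is $(G_A,\vp_0)$.

\section{The sharp estimate}\label{sec-sharp}

We keep the setting of Lemma \ref{normal}, and regard $S$ as an operator on $\ngo$. Let $\mu$ be the bracket of $\ngo$ and $\Ric_\ngo$ its Ricci operator. We need the following standard formulas (see \cite{L4}, in particular formula (25) there). The $\ngo\times\ngo$ block of $\Ric$ is
$$
\Ric_\ngo+\tfrac12[A,A^t]-hS.
$$
For $B\in\mathfrak{gl}(\ngo)$, setting $\pi(B)\mu=B\mu(\cdot,\cdot)-\mu(B\cdot,\cdot)-\mu(\cdot,B\cdot)$, one has
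$$
\la\Ric_\ngo,B\ra=\tfrac14\la\pi(B)\mu,\mu\ra,
$$
and in particular
\begin{equation}\label{ricn}
\la\Ric_\ngo e_i,e_i\ra=\tfrac12|de^i|^2-\tfrac12\textstyle\sum_j|i_{e_i}de^j|^2.
\end{equation}
Here $\pi$ is a representation, $\pi(B)^t=\pi(B^t)$ and $\pi(A)\mu=0$. It follows that
$$
\la\Ric_\ngo,S\ra=0,\qquad \la\Ric_\ngo,[A,A^t]\ra=\tfrac14|\pi(A^t)\mu|^2\geq0.
$$
Also $\la S,[A,A^t]\ra=0$. Together with Proposition \ref{ident}(a), this gives
\begin{equation}\label{ricest}
|\Ric|^2\geq m^2+h^2m+|\Ric_\ngo|^2+\tfrac14|[A,A^t]|^2,\qquad R=\tr\Ric_\ngo-h^2-m.
\end{equation}

\begin{proposition}\label{sharp}
In case {\rm (II)}, $F<\frac{19}{4}$. In case {\rm (I)}, $F\leq\frac{81}{17}$, and equality implies that $m=\frac34$ and $[A,A^t]=0$.
\end{proposition}

\begin{proof}
Let $x=|v|^2$. By \eqref{str} and \eqref{ricn}, the traces of the diagonal blocks of $\Ric_\ngo$ on the three planes $\spann\{e_{2i-1},e_{2i}\}$ are
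$$
-2-x,\qquad -2+\tfrac12(v_3^2+v_4^2),\qquad 2+\tfrac12(v_5^2+v_6^2).
$$
Their sum is $-2-\frac12x$, and half the sum of their squares is at least $6+x+\frac12x^2$. As $h=2$, \eqref{ricest} becomes
\begin{equation}\label{final}
\begin{gathered}
R=-\left(6+m+\tfrac12x\right),\\
|\Ric|^2\geq m^2+4m+6+x+\tfrac12x^2+\tfrac14|[A,A^t]|^2.
\end{gathered}
\end{equation}

In case (II), write $m=\frac79+\frac14x+y$ with $y\geq0$. Then
\begin{align*}
19|\Ric|^2-4R^2&\geq15m^2+28m-30-5x-4xm+\tfrac{17}2x^2\\
&=\tfrac{23}{27}+\tfrac{85}{18}x+\tfrac{135}{16}x^2+\left(\tfrac{154}3+\tfrac72x\right)y+15y^2>0.
\end{align*}

In case (I) we have $x=0$ and $m\geq\frac34$, so
$$
F\leq\frac{(m+6)^2}{m^2+4m+6}.
$$
The derivative of the right hand side has the sign of $-8m-12$, and its value at $m=\frac34$ is $\frac{81}{17}$. The statement on equality follows from \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
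Since $\frac{19}4<\frac{81}{17}$, we may assume that $F\geq\frac{19}4$. By Lemma \ref{unim} we have $\chi\neq0$, and by Proposition \ref{umb} condition \eqref{hyp} holds. So Lemma \ref{normal} applies, and Proposition \ref{sharp} excludes case (II). This proves (iii), and (i) follows from Proposition \ref{sharp}.

Suppose that $F=\frac{81}{17}$. Then $S=\Diag(\frac14,\frac14,\frac14,\frac14,\frac12,\frac12)$, and the skew-symmetric operator $C=A-S$ commutes with $S$. Since $\theta(A)\rho=\theta(S)\rho=-\rho$, we have $C\in\slg_3(\CC)\cap\mathfrak{so}(6)=\mathfrak{su}(3)$.

Let $N$ be the simply connected group of $\hg$, and identify $N\times\RR$ with $G_A$ by $(g,t)\mapsto g\exp(te_7)$. In these coordinates,
$$
\vp_0=(e^{-tA})^*\omega\wedge dt+(e^{-tA})^*\rho,
$$
where elements of $\Lambda\hg^*$ are viewed as left-invariant forms on $N$. Now $e^{-tA}=e^{-tC}e^{-tS}$, and $e^{-tC}$ fixes $\omega$ and $\rho$. So this expression does not change when $A$ is replaced by $S$. Therefore $(G_A,\vp_0)$ is equivalent to $(G_S,\vp_0)=(G_{1/4},\vp_0)$.

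Conversely, $(G_{1/4},\vp_0)$ has $\Ric=-\Diag(\frac32,\frac32,\frac32,\frac32,0,0,\frac34)$, and so $F=\frac{81}{17}$, as computed in \cite{L1}.
\end{proof}

We close by showing that the second alternative in Lemma \ref{normal} does occur.

\begin{example}({\it A $3$-step nilradical with $F$ close to the maximum})
Let $\ngo$ be given by \eqref{str} with $v=(0,t,0,0)$, $t\neq0$. Let $A$ be the derivation obtained from $\Diag(\frac16,\frac16,\frac13,\frac13,\frac12,\frac12)$ by adding the entries $A_{61}=A_{52}=-\frac t2$. Then $d\rho=0$ and $d\omega=-\rho-te^{123}=\theta(A)\rho$, so $\vp_0$ is closed on $\RR e_7\ltimes_A\ngo$. We have $m=\frac79+\frac14t^2$, so \eqref{hyp} holds for small $t$. As $t\to0$, the bracket converges to that of $G_{1/6}$, and
$$
F\longrightarrow\tfrac{3721}{787}\approx4.728.
$$
Thus the constant $\frac{19}4=4.75$ in Proposition \ref{sharp} cannot be lowered below $\frac{3721}{787}$.
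\end{example}

\end{document}
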